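\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}

\begin{document}

\title{Pseudoline Arrangements with Nearly the Maximum Number of Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, for every even $n$, a simple arrangement of $n$ pseudolines with $n(n-1)/3-O(\sqrt n)$ triangles.
This determines, for all $n$, the linear term in Gr\"unbaum's triangle problem and in the Kobon problem for simple pseudoline arrangements.

We also give an infinite family, with $n$ divisible by $4$, that has exactly $n(n-1)/3$ triangles.
\end{abstract}

\section{Introduction}

One of the oldest questions about arrangements is how many of their faces can be triangles \cite{Gru72}.
A \emph{projective arrangement of pseudolines} is a family of simple closed curves in $\mathbb P^2$ in which every two have one common point and cross there.
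A \emph{Euclidean arrangement} is a family of simple arcs in a disc that join antipodal points and meet in the same way.
An arrangement is \emph{simple} if no three members are concurrent.

Let $T(n)$ be the largest number of triangular faces in a simple projective arrangement of $n$ pseudolines.
Let $K(n)$ be the largest number of bounded triangular faces in a simple Euclidean one.
Finding $K(n)$ is the version of the Kobon triangle problem for simple pseudoline arrangements.
The following upper bounds are known; the bound on $K(n)$ for even $n$ is due to Blanc.

\begin{thm}[see \cite{Gru72,Bla11}]\label{thm:upper}
For $n\ge 4$ we have $T(n)\le T^*(n)$ and $K(n)\le K^*(n)$, where
\[
T^*(n)=\begin{cases} n(n-1)/3 & n \text{ even},\\ n(n-2)/3 & n\text{ odd},\end{cases}
\qquad
K^*(n)=\begin{cases} n(n-5/2)/3 & n \text{ even},\\ n(n-2)/3 & n\text{ odd}.\end{cases}
\]
\end{thm}

These bounds are attained for many small $n$ and along some sequences of exponential growth.
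For general $n$, the best constructions we know of miss them by a constant multiple of $n$.
In this paper, we show that all four linear terms are correct.

\begin{thm}\label{thm:main}
$T(n)=T^*(n)-O(\sqrt n)$ and $K(n)=K^*(n)-O(\sqrt n)$.
\end{thm}

Roudneff \cite{Rou96} proved that, for $n\ge 9$, the bound $n(n-1)/3$ also holds for projective arrangements that are not simple.
So for even $n$, the estimate for $T(n)$ applies to the maximum over all projective arrangements.
We do not determine $T(n)$ or $K(n)$ exactly for general $n$, and we make no claim about straight lines.

The symmetric steps of our construction resemble the kaleidoscope method of Eppstein \cite{Epp05} and Berman \cite{Ber08}, which Lund, Purdy and Smith \cite{LPS} used to refute the Strong Dirac conjecture for pseudolines.
There a symmetric arrangement is described by a few beams bouncing in a wedge.
Since the beams are free of the law of reflection, each can bounce at the rate that gives the desired local pattern, and then terminate.
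The drawback is that the wedge angle imposes divisibility conditions on $n$.
Our new ingredient is a spiral of $O(\sqrt n)$ pseudolines that changes the wedge angle at a loss of only $O(\sqrt n)$ triangles.

In Section \ref{sec:triangles}, we review earlier constructions, and in Section \ref{sec:words} we set up a notation for drawing an arrangement from the outside in.
Sections \ref{sec:wedge} and \ref{sec:spiral} describe the wedge and the spiral, which are combined in Section \ref{sec:proof} to prove Theorem \ref{thm:main}.

In Section \ref{sec:exact}, a wedge with two beams yields new values of $n$ for which $T(n)=T^*(n)$.
Section \ref{sec:open} lists some open problems.

\section{The triangle problem}\label{sec:triangles}

In a simple projective arrangement of $n\ge4$ pseudolines, no edge lies on two triangles.
There are $n(n-1)$ edges, so $T(n)\le n(n-1)/3$.
An arrangement attaining this bound is \emph{perfect}.
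In a perfect arrangement every edge lies on a triangle, and the triangles along a pseudoline alternate between its two sides.
This forces $n\equiv 0$ or $4 \pmod 6$.

F\"uredi and Pal\'asti \cite{FP84} found simple arrangements of $n$ straight lines with at least $n(n-3)/3$ triangles, for all $n$.
Harborth \cite{Har85} and Roudneff \cite{Rou86} obtained infinitely many perfect arrangements by doubling: a perfect arrangement of $n$ pseudolines gives one of $2n-2$.
Straight-line versions of doubling appear in \cite{FR98,BBL08}.
Further small examples have been found by computer \cite{BRS97,BBL08,Sav25}, and Parpalak and Utkin \cite{PU26a} recently enumerated the small optimal arrangements.

Doubling only produces values $n\equiv 2\pmod 4$, and each starting arrangement accounts for only $O(\log x)$ values of $n$ below $x$.

\subsection{Word presentation of arrangements}\label{sec:words}

We draw $n$ arcs in a disc, beginning at $2n$ equally spaced boundary points and working inward.
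Antipodal points belong to the same arc.
At each moment the unfinished arcs meet a shrinking circle, and reading their ends around this circle gives a cyclic word with two letters for each unfinished arc.
A \emph{swap} of adjacent letters draws a crossing.
When the two letters of an arc are adjacent, we may join them, which finishes the arc.
This is a circular form of the sweeps of Goodman and Pollack \cite{GP84}; sweeps also underlie the searches in \cite{BRS97,BBL08,PU26a}.

Our words are bracketed into consecutive \emph{pairs}, each with a left and a right letter.
We use three operations.
\begin{itemize}
\item A \emph{pass} is $(a,b)(c,d)\to(c,a)(d,b)$. It swaps $b$ with $c$, then $a$ with $c$, then $b$ with $d$.
\item A \emph{turn} is $(a,p)(q,d)\to(d,a)$, where $p$ and $q$ are the ends of one arc. It joins $p$ to $q$ and then swaps $a$ with $d$.
\item An \emph{irregular swap} is any single swap. It leaves the brackets in place.
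\end{itemize}
A pair is \emph{fresh} if the latest crossing on each of its letters is their crossing with each other.

\begin{lem}\label{lem:count}
Starting from fresh pairs, a sequence of $\alpha$ passes, $\beta$ turns and $\gamma$ irregular swaps draws $3\alpha+\beta+\gamma$ crossings and completes at least $2\alpha+\beta-2\gamma$ triangular faces.
\end{lem}

\begin{proof}
The face between the letters of a fresh pair has only one vertex so far.
A pass gives each of its two pairs two more vertices and closes their faces, so it completes a triangle for each pair that was fresh.
A turn merges the faces of its two pairs and closes them with one more vertex, so it completes a triangle if both were fresh.
The pairs created by passes and turns are fresh.
An irregular swap spoils at most two pairs, and each spoiled pair loses at most one triangle.
\end{proof}

For $1\le k<m/2$, let $C(m,k)$ be the word
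\[
(q_{-k},p_0)(q_{1-k},p_1)\cdots(q_{m-1-k},p_{m-1}),
\]
where $p_i$ and $q_i$ are the ends of arc $i$, and indices are taken modulo $m$.
We identify words that differ only by renaming arcs or ends.
The ends of each arc alternate with those of $2(k-1)$ others, so $m(k-1)$ crossings are still needed.
If a sequence of operations takes $C(m,k)$ to $C(m',k')$ with $X$ crossings, of which $\gamma$ are irregular swaps, we define its \emph{cost} to be
\[
\gamma+\bigl|X-m(k-1)+m'(k'-1)\bigr|.
\]

For odd $n$, we always begin by numbering the boundary points $0,\dots,2n-1$ and swapping $2i$ with $2i+1$ for every $i$.
Writing $p_i$ for the end $2i$ and $q_i$ for the end $2i+n$, we obtain $C(n,(n-1)/2)$, with all pairs fresh.
These $n$ swaps also cut off a \emph{corner} (a face at the boundary with a single vertex) in every second gap between boundary points.

The following standard uncrossing argument lets us count crossings instead of checking each pair of arcs.

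\begin{lem}\label{lem:repair}
Suppose $n$ arcs in general position join antipodal points of a disc and have $X$ crossings, counting self-crossings.
Then smoothing $X-\binom n2$ of the crossings gives a simple Euclidean arrangement.
All but at most $4\bigl(X-\binom n2\bigr)$ faces are unchanged.
\end{lem}

\begin{proof}
If an arc crosses itself, smooth that crossing in the way that keeps the arc connected.
If two simple arcs cross twice, exchange their portions between two crossings, which smooths both.
Neither step changes which boundary points are joined.
When no step applies, the arcs are simple and any two cross at most once.
Their ends alternate, so any two cross exactly once.
Each smoothing affects at most four faces.
\end{proof}

\subsection{A wedge with one beam}\label{sec:wedge}

Suppose that each pair has one letter designated as \emph{standing} and one as \emph{moving}.
If $z$ and $z'$ are standing, then the pass
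\[
(z,p)(q,z')\to(q,z)(z',p)
\]
leaves each standing letter in its own pair, moves $p$ one pair to the right, and moves $q$ one pair to the left.

\begin{lem}\label{lem:wedge}
If $m$ is even and $k\equiv3\pmod4$, then $C(m,k)$ can be taken to $C(m/2,(k-1)/2)$ at cost $0$.
\end{lem}

\begin{proof}
Let the ends of the even arcs move, and let the ends of the odd arcs stand.
Since $k$ is odd, pair $i$ has exactly one standing letter $z_i$, namely $q_{i-k}$ for even $i$ and $p_i$ for odd $i$.
The pairs alternate between the forms $(z,p)$ and $(q,z)$.

A \emph{round} applies a pass to each pair of the first form and the pair after it.
This takes $m/2$ passes and preserves the alternation.
After $t$ rounds, for even $i$, the letter $p_i$ is in pair $i+t$ and $q_i$ is in pair $i+k-t$.

Take $t=(k-1)/2$, which is odd.
Now $p_i$ and $q_i$ are adjacent, and a turn replaces their pairs by
\[
(z_{i+t+1},z_{i+t})=(q_{i-t},p_{i+t}).
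\]
After these turns, renumbering the odd arcs consecutively gives $C(m/2,t)$.
The number of crossings drawn is $(3t+1)m/2=m(k-1)-(m/2)(t-1)$.
\end{proof}

The annulus drawn in this proof has dihedral symmetry, with wedge angle $2\pi/m$.
Inside a wedge, one standing end runs toward the center.
The even arcs form a single beam that bounces from side to side across it, and then terminates and retraces its path.
Lemma \ref{lem:wedge} is a variant of the doubling construction of \cite{Har85,Rou86}, read from the outside in.

\subsection{Changing the wedge angle}\label{sec:spiral}

To apply Lemma \ref{lem:wedge} we must control $m$ modulo $2$ and $k$ modulo $4$.
We do this by finishing arcs one at a time.
If $p_x$ is a right letter, $q_x$ is a left letter, and $r$ pairs lie between them, then $r$ passes and one turn give
\begin{equation}\label{eq:peel}
(z,p_x)(a_1,b_1)\cdots(a_r,b_r)(q_x,d)\ \to\ (a_1,z)(a_2,b_1)\cdots(a_r,b_{r-1})(d,b_r).
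\end{equation}
We call this \emph{peeling} the arc $x$, and we call the new pair $(d,b_r)$ the \emph{head}.
It draws $3r+1$ crossings.
For $k\ge3$, peeling arc $0$ of $C(m,k)$ has $r=k-1$ and gives
\begin{equation}\label{eq:first}
(q_{1-k},q_{-k})(q_{2-k},p_1)\cdots(q_{-1},p_{k-2})\,(p_k,p_{k-1})\,(q_1,p_{k+1})\cdots(q_{-k-1},p_{-1}).
\end{equation}

\begin{lem}\label{lem:parity}
For $k\ge 3$, the word $C(2k+1,k)$ can be taken to $C(2k,k-1)$ at cost $O(1)$.
\end{lem}

\begin{proof}
In \eqref{eq:first}, the letters $q_{-k-1}=q_k$ and $q_{-k}=q_{k+1}$ are three places apart.
Exchange them by five irregular swaps.
The right letters now belong to the arcs
\[
k,\ 1,\dots,k-1,\ k+1,\dots,2k,
\]
and the left letters belong to the arcs
\[
k+2,\dots,2k,\ k,\ 1,\dots,k-1,\ k+1.
\]
The second list is the first shifted by $k-1$ places, so the word is $C(2k,k-1)$.
We drew $3k+3$ crossings, while $(2k+1)(k-1)-2k(k-2)=3k-1$.
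\end{proof}

The next lemma is the main step.
We peel arcs end to end, so that they form a spiral.
Each is a little shorter than half a revolution, and we stop when $2j+1$ of them have made almost exactly $j$ revolutions.

\begin{lem}\label{lem:spiral}
Let $m=2k+e$ with $e\ge1$. Let $j\ge1$, and suppose that
\[
u=k-1-j(e+j+2)\ge1.
\]
Then $C(m,k)$ can be taken to $C(m-2j-1,k-2j)$ at cost $O(u+j)$.
\end{lem}

\begin{proof}
Peel $x_0=0$.
After $t\ge1$ peelings, let $x_t$ be the arc of the right letter of the head, so that $x_1=k-1$.
We will peel $x_1,\dots,x_{2j}$ in turn.

\emph{Two lists.}
Put $w=-k$.
Both ends of $w$ are right letters in \eqref{eq:first}; call them \emph{markers}, and call the other unfinished arcs \emph{ordinary}.
The \emph{right list} is the cyclic list of right letters, except that the head $(d,b)$ contributes both $b$ and $d$, in that order.
The \emph{left list} is the cyclic list of left letters outside the head.

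In \eqref{eq:first}, the right list is $q_w,p_1,p_2,\dots,p_{m-1}$, and the left list consists of the letters $q_i$ of the ordinary arcs, in cyclic order.
By \eqref{eq:peel}, peeling an ordinary arc $x_t$ deletes its ends from the lists and leaves both orders unchanged.

Just before $x_t$ is peeled, the first left letter after the head is the one that followed $q_{x_{t-1}}$.
So the value $r_t$ of $r$ in this peeling is the number of ordinary arcs strictly between $x_{t-1}$ and $x_t$.
The right letter of the next head is $r_t+1$ places after $p_{x_t}$ in the right list.

\emph{The spiral avoids the markers.}
The markers cut the right list into two \emph{sides}.
The first runs from $q_w$ to $p_w$, and the second from $p_w$ to $q_w$.
Their initial lengths are $k+e$ and $k$.
Define
\[
\ell_{2i+1}=k+e-i,\qquad \ell_{2i}=k+1-i,\qquad u_1=k-1,\qquad u_{t+1}=u_t+k-t-\ell_t .
\]
Then $u_{2i+1}-u_{2i+2}=e+i+1$ and $u_{2i}-u_{2i+1}=i+1$.
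Summing these differences gives $u_{2j+1}=u$, and hence
\begin{equation}\label{eq:range}
1\le u_t\le k-t\le \ell_t-2\qquad(1\le t\le 2j+1).
\end{equation}
We claim that, for these $t$:
\begin{itemize}
\item the arc $x_t$ is ordinary, and $r_t=k-1-t$;
\item the letter $p_{x_t}$ is on the first side for odd $t$ and on the second side for even $t$;
\item it lies $u_t$ places after the marker that begins its side.
\end{itemize}
This holds for $t=1$.
Suppose it holds up to some $t\le 2j$.
The earlier deletions alternated between the sides, so the side containing $p_{x_t}$ has length $\ell_t$ and the other has length $\ell_{t+1}$.
Moving $r_t+1=k-t$ places forward from $p_{x_t}$ takes us $u_{t+1}$ places past the next marker.
By \eqref{eq:range}, this is a letter strictly inside the other side, so $x_{t+1}$ is ordinary.
Exactly one of the $r_t$ letters skipped is a marker, so $r_{t+1}=r_t-1$.
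This proves the claim.

\emph{Closing the spiral.}
After peeling $x_{2j}$, read the word starting just after the head.
Its first pair is $(q_y,p_{y'})$, where $p_y$ is the letter that followed $p_{x_{2j}}$ in the right list (not a marker, by \eqref{eq:range}), and $p_{y'}$ is two places after $p_{x_{2j+1}}$.
Thus $p_{y'}$ is $k-2j+1$ places after $p_y$, and $q_w$ lies between them.
Renumber the $m-2j-1$ unfinished arcs, including $w$, consecutively in their cyclic order.
Then $y'-y=k-2j$.

Compare our word with $C(m-2j-1,k-2j)$, written starting from the same pair.
They differ for only two reasons: $q_w$ is among our right letters instead of our left letters, and the left letter of our head belongs on the right.
In our word, $q_w$ is followed by $u$ further pairs.
In the other word, it is followed by $u_{2j}-1=u+j$ further pairs.
So the words agree outside their last $u+j+1$ pairs, and every letter other than $q_w$ is at most two places from its required position.
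Hence $O(u+j)$ irregular swaps take one word to the other.

Finally, the peelings drew $\sum_{t=0}^{2j}\bigl(3(k-1-t)+1\bigr)$ crossings, and expanding both sides shows that
\[
\sum_{t=0}^{2j}\bigl(3(k-1-t)+1\bigr)=m(k-1)-(m-2j-1)(k-2j-1)+(2u+j+1).
\]
The cost is therefore $O(u+j)$.
\end{proof}

\subsection{Nearly perfect arrangements for every $n$}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:upper}, only the lower bounds need proof.
Let $n$ be large and odd, and begin with the $n$ swaps that give $C(n,(n-1)/2)$.
If $(n-1)/2$ is even, apply Lemma \ref{lem:parity}.
At cost $O(1)$, we have reached a word $C(m,k)$ such that
\begin{equation}\label{eq:inv}
k\text{ is odd}\qquad\text{and}\qquad 1\le e=m-2k\le12\sqrt k .
\end{equation}

Suppose that \eqref{eq:inv} holds and that $k$ exceeds a sufficiently large absolute constant.
Prescribe a parity for $j$, and let $j$ be the largest integer of that parity for which $u\ge1$ in Lemma \ref{lem:spiral}.
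Then $1\le j\le\sqrt k$.
Increasing $j$ by $2$ lowers $u$ by $2e+4j+8$, so $u=O(\sqrt k)$.
Thus the spiral costs $O(\sqrt k)$.
It changes the parity of $m$, lowers $k$ by $2j$, and raises $e$ by $2j-1$.

Apply such a spiral once if $m$ is odd and twice if $m$ is even, choosing the parity of the last $j$ so that the resulting $k$ is $3$ modulo $4$.
We reach $C(m_1,k_1)$ with
\[
m_1\text{ even},\qquad k_1\equiv3\pmod4,\qquad k_1\ge k-4\sqrt k,\qquad 1\le m_1-2k_1\le16\sqrt k .
\]
Lemma \ref{lem:wedge} now gives $C(m',k')$, where $k'=(k_1-1)/2$ is odd and
\[
1\le m'-2k'=\tfrac12(m_1-2k_1)+1\le8\sqrt k+1\le12\sqrt{k'} .
\]
So \eqref{eq:inv} is restored, with $k'<k/2$, at cost $O(\sqrt k)$.

Repeat until $k$ is bounded.
The costs form a geometric series with sum $O(\sqrt n)$.
By \eqref{eq:inv}, only $O(1)$ arcs remain, and we finish them with $O(1)$ crossings.

Suppose that we used $\alpha$ passes, $\beta$ turns and $\gamma$ irregular swaps in all, and drew $X$ crossings.
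Then $\beta=n-O(1)$ and $\gamma=O(\sqrt n)$.
The initial word has $m(k-1)=\binom n2-n$, so the definition of cost gives $X=\binom n2+O(\sqrt n)$.
We also have $X=n+3\alpha+\beta+\gamma+O(1)$, and therefore $3\alpha=\binom n2-2n+O(\sqrt n)$.
By Lemma \ref{lem:count}, the number of bounded triangles is at least
\[
2\alpha+\beta-2\gamma=\frac{n(n-2)}3-O(\sqrt n).
\]
Lemma \ref{lem:repair} turns the drawing into a simple Euclidean arrangement, losing only $O(\sqrt n)$ of these triangles and $O(\sqrt n)$ of the $n$ corners.

This proves the bound on $K(n)$ for odd $n$.
Identifying antipodal points proves it for $T(n)$.
Adding the boundary circle as one more pseudoline turns each corner into a triangle, so
\[
T(n+1)\ge \frac{n(n-2)}3+n-O(\sqrt n)=T^*(n+1)-O(\sqrt n).
\]
Alternatively, add an arc that runs close to half of the boundary and crosses $n$ consecutive ends.
It turns $(n-1)/2-O(\sqrt n)$ corners into bounded triangles, so
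\[
K(n+1)\ge\frac{n(n-2)}3+\frac{n-1}2-O(\sqrt n)=K^*(n+1)-O(\sqrt n).\qedhere
\]
\end{proof}

\subsection{A wedge with two beams}\label{sec:exact}

The wedge in \cite{LPS} contains a fast blue beam and a slow red beam, and the red one continues after the blue one terminates.
A similar design, with only rotational symmetry, triples a perfect arrangement.

\begin{thm}\label{thm:triple}
Let $h\equiv5\pmod6$.
If there is a perfect arrangement of $h+1$ pseudolines, then there is one of $3h+1$ pseudolines.
\end{thm}

Doubling, started from four lines, supplies perfect arrangements with $h=4^s+1$ for all $s\ge1$.
Hence $T(n)=n(n-1)/3$ for $n=3\cdot4^s+4$.
We know of no earlier infinite family of perfect arrangements with $n$ divisible by $4$.

\begin{proof}
Put $a=(h-1)/2$, so that $a\equiv2\pmod3$, and put $b=(2a-1)/3$.
Begin with $3h$ arcs and the word $C(3h,k)$, where $k=3a+1$.
Color arc $i$ black, red or blue according as $i\equiv0,1$ or $2\pmod3$.

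Let both ends of the blue arcs move, as well as the ends $p_i$ of the red arcs.
Pair $i$ has one standing letter $z_i$, which is $p_i$ if $3\mid i$ and $q_{i-k}$ otherwise.
The letters $z_{3l}$ and $z_{3l+1}$ are black, and $z_{3l+2}$ is red.

In one round of $2h$ passes, each blue letter $q$ passes the two moving letters to its left.
After $a$ rounds, each moving $p_i$ is in pair $i+a$, and each blue $q_i$ is in pair $i+k-2a=i+a+1$.
Finish the blue arcs by turns.
The word is now the product over $l$ of the blocks
\[
(z_{3l},\,p_{3l-a})\,(z_{3l+2},\,z_{3l+1}),\qquad\text{where } z_{3l+2}=q_{3l+1-3a}.
\]
Next let both ends of the red arcs move.
The red arc with its end $p$ in block $l$ has its end $q$ in block $l+b$, which is $2b+1$ pairs later.
After $b$ rounds as in Lemma \ref{lem:wedge}, each with $h$ passes, we can finish the red arcs by turns.

The $2h$ black ends keep their cyclic order until these last turns swap them in consecutive pairs.
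In that order, the two ends of each black arc are $2a+1=h$ places apart.
Cut the given perfect arrangement along one of its pseudolines.
This gives a Euclidean arrangement of $h$ arcs with $h(h-2)/3$ bounded triangles and a corner in every second gap.
Use it to finish the black arcs, identifying the vertices of its corners with the crossings of the last $h$ turns.

We used $\alpha=(2a+b)h=h(4h-5)/3$ passes and $\beta=2h$ turns.
The total number of crossings is
\[
3h+3\alpha+\beta+\binom h2-h=\binom{3h}2,
\]
so by Lemma \ref{lem:repair} the drawing is already an arrangement.
After adding the boundary as a pseudoline, the number of triangles is at least
\[
3h+2\alpha+\beta+\frac{h(h-2)}3=\frac{(3h+1)\,3h}3.\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

Theorem \ref{thm:main} leaves the exact values open, and it depends on the freedom to bend pseudolines.
We close with some questions on both points.

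\subsection{Variations on the triangle problem}

Apart from a bounded loss at the start and at the center, every triangle we lose is lost in closing a spiral.
We do not expect this loss to be necessary.

\begin{prob}
Is there a perfect arrangement of $n$ pseudolines for every sufficiently large $n\equiv0,4\pmod6$?
If this is out of reach, is $T^*(n)-T(n)$ bounded?
\end{prob}

Multiple points can increase the number of triangles in the Euclidean plane when $n$ is even; see \cite{PU26b} for recent results on small cases.

\begin{prob}
What is the linear term in the maximum number of bounded triangles, for even $n$, when the Euclidean arrangement need not be simple?
\end{prob}

\subsection{Triangles in line arrangements}

Doubling can be carried out with straight lines under suitable hypotheses \cite{FR98,BBL08}.
We see no way to straighten the spiral.

\begin{prob}
For every even $n$, is there a simple arrangement of $n$ straight lines in $\mathbb P^2$ with $n(n-1)/3-o(n)$ triangles?
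\end{prob}

A negative answer, together with Theorem \ref{thm:main}, would separate lines from pseudolines in the linear term.

\end{document}
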